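\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sat}{sat}

\begin{document}
\title[Exponential mixing in infinite volume]{Exponential mixing in infinite volume for SPDEs with cylindrical stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
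We study reaction--diffusion systems on an arbitrary open subset of $\R^d$, in particular on the whole space, driven by the canonical cylindrical $\alpha$-stable noise. The nonlinearity is dissipative at large distances, but need not be small, order preserving or a gradient. We first prove that the invariant measure is unique if $\alpha\le 2/d$. For $\alpha<2/d$ we then prove exponential mixing in local total variation, at a rate which is independent of the domain and polynomial in the amplitude of the noise. On the line this covers every $\alpha\in(0,2)$. Finally, for systems on graphs with volume growth $r^d$, we show that uniqueness holds for all bounded Lipschitz local interactions if and only if $\alpha\le 2/d$.
\end{abstract}
\maketitle

\section{Introduction}

We consider the system
\begin{equation}\label{e:main}
dX(t)=[a\Delta X(t)+f(X(t))]\,dt+dZ_t,\qquad X(0)=x,
\end{equation}
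for an $\R^m$-valued function on an open set $D\subset\R^d$, with Dirichlet boundary conditions. The case of main interest is $D=\R^d$. The noise is $Z_t=W(S_t)$, where $W$ is a cylindrical Wiener process on $L^2(D;\R^m)$ and $S$ is an independent subordinator, which we call the clock. If $S$ is $\alpha/2$-stable, then $Z$ is the canonical cylindrical $\alpha$-stable process; see \cite{BZ,DXZ,Ri}.

On bounded domains the long time behaviour of such equations is well understood. Priola, Xu and Zabczyk \cite{PXZ} considered the stable noise with independent coordinates of \cite{PZ} and a bounded Lipschitz nonlinearity. They proved exponential mixing when the nonlinearity is small, and left the general case open. The smallness condition was removed by Priola, Shirikyan, Xu and Zabczyk \cite{PSXZ}. The Burgers equation on the circle with subordinated noise was treated in \cite{DXZ}. These arguments use the compactness of the linear semigroup, and their constants depend on the domain.

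In infinite volume, with a spatially homogeneous noise, smallness is a more serious matter, because it is what rules out phase transitions. The uniqueness results known to us assume dissipativity or weak interaction \cite{DPZ,PeZ,XZ,SZZ,DHYZ}, or exploit a gradient structure \cite{BDW}; see \cite{BDV} for a recent discussion. For the complex Ginzburg--Landau equation on the line, invariant measures were constructed in \cite{EH}. Exponential mixing was proved in \cite{NZ} for the damped equation with a noise that is square integrable in space. There is a reason to doubt that a general theorem exists: G\'acs \cite{Ga} constructed one-dimensional particle systems with local interaction and strictly positive noise which have several invariant measures.

We show that for stable noise a general theorem does exist. Theorem \ref{t:erg} gives a unique invariant measure whenever the noise has no moment of order $2/d$. On the line, infinite variance is therefore enough. Theorem \ref{t:exp} gives exponential mixing for $\alpha<2/d$, uniformly in $D$. Neither result restricts the size of the nonlinearity or the amplitude of the noise. Theorem \ref{t:net} shows that $2/d$ is the exact threshold for systems on graphs with volume growth $r^d$.

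The exponent has a simple origin. At time $s$ before an observation, only a region of volume about $s^d$ can influence it. Two solutions differ there by $O(s^{d/2})$ in $L^2$, and one jump of the clock of size $s^d$ hides this difference. Such jumps occur at rate $s^{-\alpha d/2}$, which fails to be integrable at infinity exactly when $\alpha\le 2/d$. To obtain an exponential rate we couple simultaneously on all cubes of one large size, and measure the difference by a sum of very small powers of its local norms.

Several ingredients are borrowed. The weighted energy estimates are of Davies--Gaffney type. The one-dimensional couplings are the reflection coupling \cite{LR,Eb,EM} and the refined basic coupling of \cite{LW}. Coupling a subordinated process conditionally on its clock appears in \cite{BSW}. Contraction of a sum over blocks goes back to Dobrushin and Shlosman \cite{DS}, and our counterexample is hierarchical in the spirit of \cite{Ts,Ga}.

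The results have two limits. First, all coordinates of $Z$ share one clock. This is essential, and we prove nothing about the noise with independent coordinates of \cite{PZ,XZ}. Second, the counterexample lives on a graph of unbounded degree. We do not know whether $2/d$ is optimal on $\R^d$ or $\Z^d$ for $d\ge2$.

Section \ref{s:main} contains the assumptions and the theorems, and Section \ref{s:prel} the preliminary estimates. Ergodicity is proved in Section \ref{s:erg}. Sections \ref{s:coup} and \ref{s:exp} deal with exponential mixing, and Section \ref{s:net} with graphs.

\section{Notations and main results}\label{s:main}

Let $H=L^2(D;\R^m)$, with norm $|\cdot|_H$. Points of $D$ are denoted by $\xi$, and $B_r$ is the ball of radius $r$ centred at the origin. The function $f$ may depend on $\xi$; we usually omit this variable.

\begin{assumption}\label{a:main}\leavevmode
\begin{itemize}
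\item $a$ is a real $m\times m$ matrix with $\la ay,y\ra\ge a_0|y|^2$ for some $a_0>0$.
\item $f:D\times\R^m\to\R^m$ is measurable, and continuous in the second variable. For some $L,K,\gamma>0$,
\begin{equation}\label{e:diss}
\la f(\xi,y)-f(\xi,y'),y-y'\ra\le\min\{L|y-y'|^2,\ K-2\gamma|y-y'|^2\}.
\end{equation}
\item For some $\gamma_0>0$ and $p\in(0,4/d)$, the function $g(\xi,y)=f(\xi,y)+\gamma_0y$ satisfies $|g(\xi,y)|\le C(1+|y|^p)$.
\item $S$ is a subordinator without drift. With $q=\min\{1,p/2\}$ and some $\delta\in(0,q]$, its L\'evy measure $\nu$ satisfies
\[
\int_{(0,1]}z^q\,\nu(dz)+\int_{(1,\infty)}z^\delta\,\nu(dz)<\infty .
\]
\end{itemize}
\end{assumption}

\begin{rem}
We call $Z$ \emph{$\alpha$-stable with amplitude $\e>0$} if $\E e^{i\la Z_t,h\ra}=e^{-t\e^\alpha|h|_H^\alpha}$, where $\alpha\in(0,2)$. In that case
\begin{equation}\label{e:tail}
\nu([z,\infty))=c_\alpha\e^\alpha z^{-\alpha/2}.
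\end{equation}
The last condition then holds whenever $\alpha<4/d$, because $p$ may be increased so that $p>\alpha$. The conditions on $f$ hold in every dimension if $f(y)=-\gamma_0y+F(y)$ with $F$ bounded and Lipschitz.
\end{rem}

Set
\[
c_a=|a|^2/a_0,\qquad \kappa=(\gamma/c_a)^{1/2},\qquad L_1=L+\gamma,\qquad \rho(\xi)=(1+\kappa|\xi|/d)^{-d}.
\]
The state space is the Hilbert space $E$ of functions with $\|x\|_E:=|\rho x|_H<\infty$. It contains all bounded functions. For a bounded set $\Lambda\subset\R^d$ we also use the weaker norms
\[
|x|_\Lambda=\big|e^{-\kappa\dist(\cdot,\Lambda)}x\big|_H,\qquad |x|_*=|x|_{\{0\}} .
\]

Let $A=a\Delta-\gamma_0$ and $Y(t)=\int_0^te^{(t-s)A}dZ_s$. A solution of \eqref{e:main} is a process $X=Y+v$ such that, almost surely,
\begin{equation}\label{e:v}
\partial_tv=Av+g(v+Y),\qquad v(0)=x,
\end{equation}
in the sense of distributions. We require, for all $T>0$ and $\chi\in C_c^\infty(\R^d)$, that
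\[
v\in L^\infty(0,T;E),\qquad \chi v\in C([0,T];H)\cap L^2(0,T;H^1_0(D;\R^m)).
\]

\begin{prop}\label{p:wp}
Under Assumption \ref{a:main}, for each $x\in E$ there is a unique solution $X(t,x)$. The solutions form a Markov family on $E$. There is $\delta_0\in(0,\frac1{2d+1}]$, depending only on $\delta,p,d$, such that $\sup_{t\ge0}\E\|X(t,0)\|_E^{\delta_0}$ is bounded by a constant independent of $D$.
\end{prop}

We write $P_t$ for the transition semigroup. For probability measures $\pi,\pi'$ on $E$, let $\|\pi-\pi'\|_{TV,r}$ be the total variation distance between their images under restriction to $D\cap B_r$.

\begin{thm}\label{t:erg}
Suppose that Assumption \ref{a:main} holds and that
\begin{equation}\label{e:test}
\int_{(1,\infty)}z^{1/d}\,\nu(dz)=\infty .
\end{equation}
Then \eqref{e:main} has exactly one invariant probability measure $\mu$ on $E$. Moreover, $P_t\phi(x)\to\mu(\phi)$ as $t\to\infty$, for every $x\in E$ and every bounded continuous function $\phi$ of the restriction to a ball.
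\end{thm}

Condition \eqref{e:test} says that $\la Z_1,h\ra$, $h\ne0$, has no moment of order $2/d$. For $\alpha$-stable noise it means $\alpha\le2/d$.

\begin{thm}\label{t:exp}
Suppose that Assumption \ref{a:main} holds and that $Z$ is $\alpha$-stable with amplitude $\e$. If $\alpha<2/d$, then for all $x\in E$, $r>0$ and $t\ge0$,
\begin{equation}\label{e:mix}
\|P_t(x,\cdot)-\mu\|_{TV,r}\le C\,(1+r+\|x\|_E)\,e^{-ct},\qquad c=c_0\min\{1,\e\}^{2\alpha/(2-\alpha d)} .
\end{equation}
The constants $C$ and $c_0>0$ do not depend on $D$, and $c_0$ does not depend on $\e$. If $\alpha=2/d$, the left-hand side of \eqref{e:mix} tends to zero as $t\to\infty$.
\end{thm}

In particular, on a bounded domain $D\subset B_r$ the system mixes in total variation, from bounded initial data, in time $O(\log r)$.

\begin{ex}
Let $D=\R$ and identify $\R^2$ with $\mathbb C$. Consider the complex Ginzburg--Landau equation
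\[
dX=\big[(1+i\beta_1)\partial_\xi^2X+X-(1+i\beta_2)|X|^2X\big]dt+dZ_t,\qquad \beta_1\in\R,\quad|\beta_2|<\sqrt3 .
\]
For $y,y'\in\mathbb C$ put $h=y-y'$ and $y_t=y'+th$. Then
\[
(|y|^2y-|y'|^2y')\bar h=\int_0^1\big(2|y_t|^2|h|^2+y_t^2\bar h^2\big)dt .
\]
After multiplication by $1+i\beta_2$, the real part is at least $\frac1{12}\big(2-\sqrt{1+\beta_2^2}\big)|h|^4$. So Assumption \ref{a:main} holds with $p=3$, and \eqref{e:mix} holds for every $\alpha\in(0,2)$ and $\e>0$. This includes parameters with $1+\beta_1\beta_2<0$, for which all plane waves of the deterministic equation are unstable.
\end{ex}

To discuss the exponent $2/d$, let $\mathbb G$ be a connected graph with a root $o$. Suppose that the ball of radius $r\ge1$ around $o$ has at most $Cr^d$ vertices, where $d>0$ is a real number. Consider
\begin{equation}\label{e:net}
dX_i=[-X_i+F_i(X)]\,dt+dW_i(S_t),\qquad i\in\mathbb G,
\end{equation}
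where the $W_i$ are independent Brownian motions and $S$ satisfies \eqref{e:tail}. We call $F$ a \emph{local interaction} if, for some constants $\|F\|_0$ and $L$,
\[
|F_i(x)|\le\|F\|_0,\qquad |F_i(x)-F_i(x')|\le L\max_{\dist(i,j)\le1}|x_j-x'_j| .
\]
The state space is the set of $x\in\R^{\mathbb G}$ with $\sup_ie^{-\dist(o,i)}|x_i|<\infty$. The equation is uniquely solvable by Picard iteration in $\ell^\infty(\mathbb G)$, after subtracting the solution of the linear equation.

\begin{thm}\label{t:net}
Let $\alpha\in(0,2)$, $\e>0$ and $d>0$.
\begin{enumerate}
\item[(i)] If $\alpha\le2/d$, then for every such graph and every local interaction, \eqref{e:net} has at most one invariant probability measure.
\item[(ii)] If $\alpha>2/d$, there are such a graph and a local interaction for which \eqref{e:net} has at least two.
\end{enumerate}
\end{thm}

\section{Preliminary estimates}\label{s:prel}

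\subsection{Weighted energy estimates}
In this subsection $Y$ is any measurable function with $\|\,|Y(\cdot)|^p\|_E\in L^1_{loc}(\R_+)$.

\begin{lem}\label{l:energy}
Equation \eqref{e:v} has a unique solution for each $x\in E$, and
\begin{equation}\label{e:apriori}
\|v(t)\|_E\le e^{-\gamma t}\|x\|_E+C+\int_0^te^{-\gamma(t-s)}\|g(Y(s))\|_E\,ds .
\end{equation}
Let $w$ be the difference of two solutions with the same $Y$. If $\varphi:\R^d\to\R$ has Lipschitz constant $k$ and $e^\varphi\le C\rho$, then
\begin{equation}\label{e:davies}
|e^\varphi w(t)|_H\le e^{(L+c_ak^2)t}|e^\varphi w(0)|_H .
\end{equation}
For every bounded set $\Lambda$,
\begin{align}
|w(t)|_\Lambda&\le e^{L_1t}|w(0)|_\Lambda,\label{e:grow}\\
|w(t)|_\Lambda&\le e^{-\gamma t}|w(0)|_\Lambda+M_0(1+\diam\Lambda)^{d/2},\label{e:relax}
\end{align}
where $M_0>0$ depends only on $d,\kappa,K,\gamma$.
\end{lem}

\begin{proof}
For $p\ge1$ the Gagliardo--Nirenberg inequality bounds $\|\chi v\|_{L^{2p}}^p$ by a power of $|\chi v|_H$ times $|\nabla(\chi v)|_H^{d(p-1)/2}$, and $d(p-1)/2<2$. For $p<1$ we have $|v|^p\le1+|v|$. In both cases $\chi g(v+Y)\in L^1(0,T;H)$, so the energy identity holds with compactly supported Lipschitz weights $\psi$. For such weights,
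\begin{equation}\label{e:form}
\la a\Delta w,\psi^2w\ra\le\int_D\big(-a_0\psi^2|\nabla w|^2+2|a||\psi||\nabla\psi||\nabla w||w|\big)d\xi\le c_a\big||\nabla\psi|\,w\big|_H^2 .
\end{equation}
Take $\psi=e^\varphi\chi(\cdot/n)$, with $\chi=1$ near the origin, and let $n\to\infty$. The terms containing $\nabla\chi$ vanish because $w\in L^\infty(0,T;E)$. By \eqref{e:diss} we obtain, in integrated form,
\[
\tfrac12\tfrac d{dt}|e^\varphi w|_H^2\le c_ak^2|e^\varphi w|_H^2+\min\big\{L|e^\varphi w|_H^2,\ K\|e^\varphi\|_{L^2(\R^d)}^2-2\gamma|e^\varphi w|_H^2\big\}.
\]
This gives \eqref{e:davies} and uniqueness. Since $c_a\kappa^2=\gamma$, the choice $\varphi=-\kappa\dist(\cdot,\Lambda)$ gives \eqref{e:grow} and \eqref{e:relax}. Writing \eqref{e:v} as
\[
\partial_tv=a\Delta v+[f(v+Y)-f(Y)]+g(Y)
\]
and taking $e^\varphi=\rho$, we get \eqref{e:apriori} in the same way.

For existence, first solve the equation on the bounded set $D\cap B_n$ by Galerkin's method. The solutions $v_n$, extended by zero, satisfy \eqref{e:apriori}. Keeping half of the gradient term in \eqref{e:form} also bounds $\chi v_n$ in $L^2(0,T;H_0^1)$. By the Aubin--Lions--Simon lemma a subsequence converges almost everywhere. The $v_n$ are locally bounded in $L^{2+4/d}$ of space-time and $p<4/d$, so $g(v_n+Y)$ is locally uniformly integrable. Hence the limit solves \eqref{e:v}.
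\end{proof}

By uniqueness the approximations converge without passing to subsequences. So $v(t)$ is a measurable function of $x$ and $Y|_{[0,t]}$. The case $g=0$ extends $e^{tA}$ to $E$.

\begin{proof}[Proof of Proposition \ref{p:wp}]
We have $e^{ta\Delta}=e^{ta_0\Delta}e^{t(a-a_0)\Delta}$. The second factor is a contraction of $H$, and the kernel of the first is dominated by the Gaussian kernel. Hence, given $S$, the vector $Y(t,\xi)$ is centred Gaussian with variance at most $C\Theta(t)$, where
\[
\Theta(t)=\sum_{s<t}\vartheta(t-s)\Delta S_s,\qquad \vartheta(u)=u^{-d/2}e^{-2\gamma_0u},
\]
and $\Delta S_s$ is the jump of $S$ at $s$. Since $\rho\in L^2(\R^d)$,
\begin{equation}\label{e:Y}
\E\big[\|Y(t)\|_E\mid S\big]\le C\Theta(t)^{1/2},\qquad \E\big[\|\,|Y(t)|^p\|_E\mid S\big]\le C\Theta(t)^{p/2}.
\end{equation}

The functions $\vartheta^\delta,\vartheta^q,\vartheta^{p/2}$ are integrable. Use the subadditivity of $z^q$ for the jumps of size at most $1$, and that of $z^\delta$ for the others. This gives $\sup_t\E\Theta(t)^\delta<\infty$. The $q$-th power of the $L^{p/2}$ (quasi-)norm is also subadditive, so
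\[
\|\Theta\|_{L^{p/2}(n,n+1)}^q\le C\sum_{j=0}^ne^{-2q\gamma_0(n-j)}\sum_{j\le s<j+1}(\Delta S_s)^q .
\]
The inner sums are identically distributed and have a finite moment of order $\delta/q$. Thus $\sup_n\E\|\Theta\|^\delta_{L^{p/2}(n,n+1)}<\infty$.

By \eqref{e:Y}, Lemma \ref{l:energy} applies almost surely. The moment bound follows from \eqref{e:apriori}, \eqref{e:Y} and Jensen's inequality, with $\delta_0=\min\{2\delta/p,\,2\delta,\,1/(2d+1)\}$. The Markov property follows from uniqueness and the independence of the increments of $Z$.
\end{proof}

\subsection{Couplings at the jumps of the clock}\label{ss:couple}
We can write $Z_t=\sum_{s\le t}\sqrt{\Delta S_s}\,G_s$. Given $S$, the $G_s$ are independent standard cylindrical Gaussian variables on $H$.

All our couplings have the following form. Conditionally on $S$, select jump times $t_1<t_2<\cdots$. At time $t_k$ choose an orthonormal family $(e_j)$ in $H$, depending on the past. Replace each coordinate $\eta_j=\la G_{t_k},e_j\ra$ by a standard normal variable $\tilde\eta_j$, built from $\eta_j$ and fresh independent randomness. Given the past, the modified $G_{t_k}$ is again standard Gaussian. So the resulting noise $\tilde Z$ has the law of $Z$.

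Let $X$ and $\tilde X$ be the solutions driven by $Z$ and $\tilde Z$, starting from $x$ and $\tilde x$, and put $w=\tilde X-X$. The two stochastic convolutions differ by
\[
\sum_{t_k\le t}e^{(t-t_k)A}h_k,\qquad h_k=\sqrt{\Delta S_{t_k}}\sum_j(\tilde\eta_j-\eta_j)e_j ,
\]
where $h_k$ will always belong to $E$. Hence $w$ jumps by $h_k$ at $t_k$. Between these times it is the difference of two solutions of \eqref{e:v} with the same $Y$, and Lemma \ref{l:energy} applies to it.

\begin{lem}\label{l:gauss}
Let $\eta$ be standard normal and $u>0$.
\begin{enumerate}
\item[(i)] If $u\le1$, there is a standard normal $\tilde\eta$ with $\tilde\eta-\eta\in\{-u,0,u\}$ and $\PP(\tilde\eta=\eta-u)\ge1/4$.
\item[(ii)] There is a standard normal $\tilde\eta$ such that $\zeta=u+\tilde\eta-\eta$ satisfies
\[
0\le\zeta\le u+2|\eta|,\qquad \E\zeta=u,\qquad\PP(\zeta>0)\le u,\qquad \E\zeta^\theta\le u\quad(0<\theta<1).
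\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $n(\cdot)$ be the standard normal density. For (i), move $\eta$ to $\eta\pm u$ with probabilities $\frac12\min\{1,n(\eta\pm u)/n(\eta)\}$, and otherwise leave it unchanged. This Metropolis step preserves $n$. The probability of the move to $\eta-u$ is $\PP(\eta>u/2)\ge1/4$.

For (ii), put $\tilde\eta=\eta-u$ with probability $\min\{1,n(\eta-u)/n(\eta)\}$, and $\tilde\eta=-\eta$ otherwise. The density of $\tilde\eta$ at $z$ is
\[
\min\{n(z),n(z+u)\}+(n(z)-n(z+u))_+=n(z).
\]
The second alternative has probability $\PP(|\eta|<u/2)\le u$. It occurs only if $\eta<u/2$, and then $\zeta=u-2\eta>0$. Finally, $\E\zeta^\theta\le(\E\zeta)^\theta\,\PP(\zeta>0)^{1-\theta}\le u$.
\end{proof}

\section{Proof of Theorem \ref{t:erg}}\label{s:erg}

We isolate the properties that are used, so that the argument also applies to \eqref{e:net}. Let $\ell_0=(L_1+1)/\kappa$. For $s\ge1$ put $|w|_s=|w|_{B_{\ell_0s}}$, and let $\Pi_s$ be multiplication by the indicator of $B_{\ell_0s}$. Then $|w|_s$ is nondecreasing in $s$, and there are constants $M,C_1$ for which the following hold.
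\begin{enumerate}
\item[(a)] The difference $w$ of two solutions with the same noise satisfies
\[
|w(t)|_s\le e^{-\gamma t}|w(0)|_s+Ms^{d/2},\qquad |w(t)|_*\le e^{L_1t}|w(0)|_* .
\]
\item[(b)] For every $w$,
\[
|\Pi_sw|_H\le C_1|w|_s,\qquad|w+\Pi_sw|_s\le2|w|_s,\qquad|w-\Pi_sw|_*\le C_1e^{-(L_1+1)s}|w|_s .
\]
\end{enumerate}
Indeed, (a) follows from \eqref{e:grow} and \eqref{e:relax}. The last inequality in (b) holds because $|\xi|=\ell_0s+\dist(\xi,B_{\ell_0s})$ outside the ball.

\begin{lem}\label{l:forget}
Assume (a), (b) and \eqref{e:test}. For every $\sigma>0$ there is $s^*\ge1$ with the following property. If $T\ge s^*$ and $e^{-\gamma(T-s^*)}|\tilde x-x|_{s^*}\le M$, then the solutions from $x$ and $\tilde x$ can be coupled so that $\E(|w(T)|_*\wedge1)\le3\sigma$.
\end{lem}

\begin{proof}
Choose $s_0\ge\max\{1,d/\gamma\}$ such that $2C_1Ms^{d/2}e^{-s}\le\sigma$ for all $s\ge s_0$. Choose $t_0$ with $e^{-\gamma t_0/2}\le1/4$, and $n$ with $(3/4)^n\le\sigma$.

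Call $s\in[s_0,T)$ \emph{usable} if $\Delta S_{T-s}\ge(2C_1M)^2s^d$. The usable points are the restriction to $[s_0,T)$ of a Poisson process with intensity $\nu([(2C_1M)^2s^d,\infty))\,ds$. This intensity is bounded, and by \eqref{e:test} it has infinite mass on $[s_0,\infty)$. So there is $s^*$ such that, with probability at least $1-\sigma$, the interval $[s_0,s^*)$ contains usable points $s_1>\dots>s_n$ with $s_k-s_{k+1}\ge t_0$. We condition on $S$ and work on this event.

We make attempts at the times $T-s_k$, stopping at the first success. We claim that just before the $k$-th attempt
\begin{equation}\label{e:inv}
|w|_{s_k}\le2Ms_k^{d/2}.
\end{equation}
For $k=1$ this follows from (a) and the assumption on $T$.

Suppose that \eqref{e:inv} holds. Then $u=|\Pi_{s_k}w|_H/\sqrt{\Delta S_{T-s_k}}\le1$. If $u=0$ we declare a success. Otherwise we apply Lemma \ref{l:gauss}(i) in the direction of $\Pi_{s_k}w$. With probability at least $1/4$ the attempt succeeds, meaning that $w$ becomes $w-\Pi_{s_k}w$. If it fails, $w$ is unchanged or becomes $w+\Pi_{s_k}w$, so that $|w|_{s_k}\le4Ms_k^{d/2}$.

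Since $s_{k+1}\ge d/\gamma$, we have $(s_k/s_{k+1})^{d/2}\le e^{\gamma(s_k-s_{k+1})/2}$. After a failure, (a) therefore gives, just before the next attempt,
\[
|w|_{s_{k+1}}\le4Me^{-\gamma(s_k-s_{k+1})}s_k^{d/2}+Ms_{k+1}^{d/2}\le2Ms_{k+1}^{d/2}.
\]
This proves the claim.

All $n$ attempts fail with probability at most $\sigma$. After a success at $T-s_k$, properties (a) and (b) and inequality \eqref{e:inv} give $|w(T)|_*\le2C_1Ms_k^{d/2}e^{-s_k}\le\sigma$.
\end{proof}

Let $E_*\supset E$ be the Hilbert space with norm $|\cdot|_*$. Let $\mathcal W$ be the Kantorovich distance associated with $|x-x'|_*\wedge1$. It is a complete metric for weak convergence of probability measures on $E_*$. By Lemma \ref{l:forget},
\begin{equation}\label{e:forget}
\mathcal W(P_t(x,\cdot),P_t(\tilde x,\cdot))\to0\quad\text{as }t\to\infty,
\end{equation}
uniformly for $x,\tilde x$ in bounded subsets of $E$. Furthermore,
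\[
\mathcal W(P_{t+s}(0,\cdot),P_t(0,\cdot))\le\int_E\mathcal W(P_t(x,\cdot),P_t(0,\cdot))\,P_s(0,dx).
\]
By \eqref{e:forget} and Proposition \ref{p:wp}, the right-hand side tends to zero uniformly in $s$. Hence $P_t(0,\cdot)$ converges to a probability measure $\mu$ on $E_*$. The norm of $E$ is lower semicontinuous on $E_*$, so $\mu(E)=1$ and
\begin{equation}\label{e:mom}
\int_E\|x\|_E^{\delta_0}\,\mu(dx)\le C,
\end{equation}
with $C$ independent of $D$.

By \eqref{e:grow}, $P_t$ increases $\mathcal W$ by at most the factor $e^{L_1t}$. Hence $\mu$ is invariant. By \eqref{e:forget}, $P_t(x,\cdot)\to\mu$ for every $x\in E$. Integrating this against any invariant measure shows that it equals $\mu$. \qed

\section{Exponential coupling estimates}\label{s:coup}

\subsection{Contraction on cubes}
The following estimate is the main step.

\begin{prop}\label{p:contr}
There are constants $K_0,\lambda_0>0$, depending only on $d,a,L,K,\gamma$, with the following property. Suppose that $\lambda\in(0,\lambda_0]$ and
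\begin{equation}\label{e:rate}
\nu([K_0\lambda^{-d},\infty))\ge\lambda .
\end{equation}
Then the solutions from any $x,\tilde x\in E$ can be coupled so that, for all $r,t>0$,
\[
\E\big(|w(t)|_{B_r}\wedge1\big)\le C(1+r)^{2d}\,(1+\|\tilde x-x\|_E)\,e^{-\lambda t/4}.
\]
The constant $C$ depends only on $\lambda$ and the parameters above.
\end{prop}

\begin{proof}
\emph{Step 1: the functional.} Put
\[
\theta=\frac{\lambda}{4L_1},\qquad \ell=\frac1{\kappa\theta},\qquad V=2M_0(1+\sqrt d\,\ell)^{d/2}.
\]
We take $\lambda_0$ so small that $\theta<1$, $\ell\ge1$ and $V\ge1$. Note that $V\le C\lambda^{-d/2}$.

For $j\in\Z^d$ let $Q_j=\ell(j+[0,1)^d)$ and $u_j=|1_{Q_j}w|_H$. Define
\[
\mathcal N(w)=\sum_{j\in\Z^d}\omega_j\,\psi(u_j),\qquad \omega_j=(1+|j|)^{-2d},\qquad\psi(u)=\max\{u^\theta,\,u/V\}.
\]
Since $\psi(u)\le1+u$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:Nup}
\mathcal N(w)\le C(1+\|w\|_E).
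\end{equation}
The subadditivity of $u^\theta$ and the identity $\kappa\theta=1/\ell$ give
\begin{equation}\label{e:Nlow}
|w|_{B_r}^\theta\le\sum_je^{-\dist(Q_j,B_r)/\ell}\,u_j^\theta\le C(1+r)^{2d}\mathcal N(w).
\end{equation}

Let $k_n=e^{-(|n|_\infty-1)_+}$ for $n\in\Z^d$, and let $C_*=\sum_n(1+|n|)^{2d}k_n$. The constant $C_*$ depends only on $d$, and
\begin{equation}\label{e:conv}
\sum_j\omega_jk_{i-j}\le C_*\omega_i .
\end{equation}

\emph{Step 2: evolution with the same noise.} We have $e^{-\kappa\dist(Q_i,Q_j)}\le k_{i-j}^{1/\theta}\le k_{i-j}$. Apply \eqref{e:grow} and \eqref{e:relax} with $\Lambda=Q_j$, and recall that $\theta L_1=\lambda/4$. We obtain
\[
u_j(t)^\theta\le e^{\lambda t/4}\sum_ik_{i-j}u_i(0)^\theta,\qquad u_j(t)\le e^{-\gamma t}\sum_ik_{i-j}u_i(0)+\frac V2 .
\]
If $u_j(t)\le V$, then $\psi(u_j(t))=u_j(t)^\theta$. If $u_j(t)>V$, the term $V/2$ in the second inequality can be absorbed in the left-hand side. In both cases
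\[
\psi(u_j(t))\le\sum_ik_{i-j}\Big(e^{\lambda t/4}u_i(0)^\theta+2e^{-\gamma t}\frac{u_i(0)}V\Big).
\]
Summing with \eqref{e:conv}, we find
\begin{equation}\label{e:flow}
\mathcal N(w(t))\le C_*\sum_i\omega_i\Big(e^{\lambda t/4}u_i(0)^\theta+2e^{-\gamma t}\frac{u_i(0)}V\Big).
\end{equation}

\emph{Step 3: a large jump.} Let $R=16C_*V$, and choose $K_0$ so that $R^2\le K_0\lambda^{-d}$. By \eqref{e:rate} and independent thinning, we can select jumps of $S$ of size at least $R^2$ whose times $t_1<t_2<\cdots$ form a Poisson process of rate $\lambda$. We condition on $S$ and on this selection.

Consider a selected jump, of size $z$. The nonzero functions $1_{Q_j}w$, taken just before the jump, are orthogonal. Apply Lemma \ref{l:gauss}(ii), with $u=u_j/\sqrt z$, independently in each of these directions. After the jump the local norms are $u_j^+=\sqrt z\,\zeta_j$. The new difference lies in $E$ almost surely, because $u_j^+\le u_j+2\sqrt z|\eta_j|$. Since $u_j\le V\psi(u_j)$, we have, conditionally on the past,
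\begin{equation}\label{e:jump}
\E(u_j^+)^\theta\le z^{(\theta-1)/2}u_j\le VR^{\theta-1}\psi(u_j),\qquad \E\,\frac{u_j^+}V=\frac{u_j}V\le\psi(u_j).
\end{equation}

\emph{Step 4: iteration.} Define
\[
\Phi_0(t)=C_*(e^{\lambda t/4}+2),\qquad \Phi(t)=C_*\big(VR^{\theta-1}e^{\lambda t/4}+2e^{-\gamma t}\big).
\]
By \eqref{e:flow}, $\mathcal N(w(t))\le\Phi_0(t)\mathcal N(w(0))$ before $t_1$. By \eqref{e:flow} and \eqref{e:jump}, the conditional expectation of $\mathcal N(w(t))$ on $[t_k,t_{k+1})$ is at most $\Phi(t-t_k)\mathcal N(w(t_k-))$. The same bound holds for the left limit at $t_{k+1}$.

We now average over the Poisson times. With $\Psi_0(t)=e^{-3\lambda t/4}\Phi_0(t)$ and $\Psi(t)=\lambda e^{-3\lambda t/4}\Phi(t)$, this gives
\[
e^{\lambda t/4}\,\E\,\mathcal N(w(t))\le\mathcal N(w(0))\sum_{k\ge0}(\Psi_0*\Psi^{*k})(t).
\]
Here $\Psi_0\le3C_*$ and
\[
\int_0^\infty\Psi(t)\,dt\le2C_*\Big(VR^{\theta-1}+\frac\lambda\gamma\Big)=\frac{R^\theta}8+\frac{2C_*\lambda}\gamma .
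\]
As $\lambda\to0$ we have $\theta\log R=O(\lambda\log(1/\lambda))\to0$. So for $\lambda_0$ small the integral is at most $1/2$, and
\[
\E\,\mathcal N(w(t))\le6C_*\mathcal N(w(0))\,e^{-\lambda t/4}.
\]
Since $u\wedge1\le u^\theta$, the assertion follows from \eqref{e:Nup} and \eqref{e:Nlow}.
\end{proof}

\subsection{A local strong Feller estimate}
The small jumps of the clock turn closeness into equality on a ball.

\begin{lem}\label{l:sf}
If $Z$ is $\alpha$-stable, there is $C$, independent of $r$ and $D$, such that
\[
\|P_1(x,\cdot)-P_1(\tilde x,\cdot)\|_{TV,r}\le C\,|\tilde x-x|_{B_r}.
\]
\end{lem}

\begin{proof}
For $k\ge0$ let $t_k$ be the time, and $z_k$ the size, of the largest jump of $S$ in $(1-2^{-k},1-2^{-k-1}]$. By \eqref{e:tail}, $z_k$ has the law of $2^{-2k/\alpha}z_0$, and $\E z_0^{-1/2}<\infty$. Let $\Lambda_k=B_{r+2^{-k/4}}$.

At time $t_k$ apply Lemma \ref{l:gauss}(ii) in the direction of $1_{\Lambda_k}w(t_k-)$. Call the attempt a success if $w(t_k)=0$ on $\Lambda_k$. After the first failure, make no further attempts.

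A success does not increase $|w|_{B_r}$. So by \eqref{e:grow}, $|w|_{B_r}\le e^{L_1}|\tilde x-x|_{B_r}$ until the first failure. Suppose that attempt $k$ has succeeded. Apply \eqref{e:davies} on $[t_k,t_{k+1})$ with
\[
\varphi=-(\kappa+2^{k/2})\dist(\cdot,\Lambda_{k+1}).
\]
The growth factor is bounded, since $t_{k+1}-t_k\le2^{-k}$. Outside $\Lambda_k$ we have $\dist(\cdot,\Lambda_{k+1})\ge c2^{-k/4}$, and therefore $e^\varphi\le Ce^{-c2^{k/4}}e^{-\kappa\dist(\cdot,B_r)}$ there. It follows that, as long as no failure has occurred,
\begin{equation}\label{e:hk}
|1_{\Lambda_k}w(t_k-)|_H\le Ce^{-c'2^{k/4}}|\tilde x-x|_{B_r},\qquad k\ge0 .
\end{equation}
By Lemma \ref{l:gauss}(ii), the probability of a failure is at most
\[
C|\tilde x-x|_{B_r}\sum_ke^{-c'2^{k/4}}\,\E z_k^{-1/2}\le C|\tilde x-x|_{B_r}.
\]

If there is no failure, then $\sum_k|h_k|_H<\infty$ by \eqref{e:hk}. Hence $w$ is left continuous at $t=1$ in $L^2(D\cap B_r)$. Since $w(t_k)=0$ on $B_r$ for all $k$, we get $w(1)=0$ on $B_r$.
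\end{proof}

\section{Proof of Theorem \ref{t:exp}}\label{s:exp}

Let $\phi:E\to[0,1]$ be a measurable function of the restriction to $D\cap B_r$. By Lemma \ref{l:sf},
\begin{equation}\label{e:lip}
|P_1\phi(x)-P_1\phi(\tilde x)|\le C\big(|\tilde x-x|_{B_r}\wedge1\big).
\end{equation}
The norms $|\cdot|_{B_r}$ and $|\cdot|_*$ are equivalent. So for $\alpha=2/d$ the assertion follows from \eqref{e:lip} and the convergence in $\mathcal W$ proved in Section \ref{s:erg}.

Now let $\alpha<2/d$. By \eqref{e:tail}, condition \eqref{e:rate} reads
\[
\lambda^{1-\alpha d/2}\le c_\alpha K_0^{-\alpha/2}\e^\alpha .
\]
It holds, together with $\lambda\le\lambda_0$, for $\lambda=c_1\min\{1,\e\}^{2\alpha/(2-\alpha d)}$, where $c_1>0$ is independent of $\e$ and $D$. Proposition \ref{p:contr} and \eqref{e:lip} give
\[
|P_{t+1}\phi(x)-P_{t+1}\phi(\tilde x)|\le\min\big\{1,\ C(1+r)^{2d}(1+\|x\|_E+\|\tilde x\|_E)e^{-\lambda t/4}\big\}.
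\]
Use $\min\{1,u\}\le u^{\delta_0}$ and integrate in $\tilde x$ with respect to $\mu$. By \eqref{e:mom} and $(2d+1)\delta_0\le1$,
\[
|P_{t+1}\phi(x)-\mu(\phi)|\le C(1+r+\|x\|_E)\,e^{-\delta_0\lambda t/4}.
\]
This is \eqref{e:mix} with $c=\delta_0\lambda/4$. \qed

\section{Proof of Theorem \ref{t:net}}\label{s:net}

\subsection{Uniqueness}
Let $H=\ell^2(\mathbb G)$, $\gamma=1$ and $L_1=eL$. Let $\Lambda_s$ be the ball of radius $(L_1+1)s$ around $o$, let $\Pi_s$ be multiplication by its indicator, and put
\[
|w|_*=\sup_ie^{-\dist(o,i)}|w_i|,\qquad |w|_s=s^{d/2}\sup_ie^{-\dist(i,\Lambda_s)}|w_i| .
\]
Two solutions with the same noise satisfy $|w_i(t)|\le e^{-t}|w_i(0)|+2\|F\|_0$. Also $|F(x)-F(x')|_*\le L_1|x-x'|_*$. These two facts give property (a) of Section \ref{s:erg}. Property (b) follows from the volume bound and from
\[
\dist(o,i)\ge\dist(i,\Lambda_s)+\lfloor(L_1+1)s\rfloor,\qquad i\notin\Lambda_s .
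\]
For $\alpha\le2/d$, Lemma \ref{l:forget} therefore applies. It shows that $P_t\phi(x)-P_t\phi(\tilde x)\to0$ for all $x,\tilde x$ and every bounded Lipschitz function $\phi$ of finitely many coordinates. So any two invariant measures coincide.

\subsection{The counterexample}
Let $\alpha>2/d$. The vertex set is a disjoint union of finite \emph{cells} $\mathcal C_1,\mathcal C_2,\dots$, with $o\in\mathcal C_1$. Any two vertices of $\mathcal C_n\cup\mathcal C_{n+1}$ are adjacent. Each cell has a size $N$ and a time constant $\tau\ge1$, specified below.

Let $m_n$ be the average of $x$ over $\mathcal C_n$, let $\sat(u)=\max\{-1,\min\{1,u\}\}$, and let $y_n=\sat(2m_n)$. For $i\in\mathcal C_n$ put
\[
F_i(x)=\sat(m_n)+\tau^{-1}y_{n+1},
\]
where $\tau$ is the time constant of $\mathcal C_n$. This is a local interaction with $\|F\|_0\le2$. It is odd and nondecreasing in $x$. The averages satisfy
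\begin{equation}\label{e:cell}
dm_n=[\sat(m_n)-m_n+\tau^{-1}y_{n+1}]\,dt+d\zeta_n ,
\end{equation}
where $\zeta_n$ is a symmetric $\alpha$-stable process of amplitude $\e N^{-1/2}$. In particular,
\begin{equation}\label{e:osc}
\PP\Big(\sup_{t\le T}|\zeta_n(t)-\zeta_n(0)|>\tfrac1{10}\Big)\le CTN^{-\alpha/2}.
\end{equation}
We call $y_{n+1}$ the \emph{input} of the cell and $y_n$ its \emph{output}. The same words are used for a chain of consecutive cells. The next lemma says that a cell corrects occasional errors in its input.

\begin{lem}\label{l:cell}
Let $b\ge1$ and $\tau\ge4b$. Consider \eqref{e:cell} on $[0,T]$, with $m_n(0)\ge-e^b$ and $|\zeta_n(t)-\zeta_n(0)|\le1/10$. Suppose that in each window $[k\tau,(k+1)\tau]\cap[0,T]$ the input equals $1$ outside a set of measure at most $\tau/20$. Then the output equals $1$ on $[6\tau,T]$.
\end{lem}

\begin{proof}
The function $u=m_n-\zeta_n+\zeta_n(0)$ is absolutely continuous, and $|u-m_n|\le0.1$. While $u\le-2$, we have $u'\ge|u|-1.1-1/\tau\ge|u|/4$. So $u\ge-2$ at some time not later than $4b\le\tau$.

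While $u\le0.9$, we have $u'\ge y_{n+1}/\tau$. An interval $[s,t]$ meets at most $(t-s)/\tau+2$ windows, so
\[
\frac1\tau\int_s^ty_{n+1}(t')\,dt'\ge0.9\,\frac{t-s}\tau-0.2 .
\]
Hence $u\ge0.9$ at some time not later than $5\tau$, and $u\ge0.7$ from then on. Thus $m_n\ge1/2$ on $[6\tau,T]$.
\end{proof}

\emph{The hierarchy.} Since $2/\alpha<d$, we can fix $\beta>0$ and an integer $J\ge2$ such that
\begin{equation}\label{e:J}
\tfrac2\alpha\big(3+(1+\beta)J\big)\le d(J-1).
\end{equation}
Let $b$ be a large integer and $h=\lceil b^\beta\rceil$. For $1\le j\le J$, a cell of \emph{level} $j$ has time constant and size
\[
\tau_j=(7bh)^j,\qquad N_j=\lceil(b^3\tau_j)^{2/\alpha}\rceil .
\]
The chain $U_1$ is a single cell of level $1$. The chain $U_j$ is a cell of level $j$ whose input is the output of $b$ copies of $U_{j-1}$ placed in series. We call $U_J$ \emph{stage $b$}. It has at least $b^{J-1}$ cells. By \eqref{e:J}, its number of vertices is
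\[
\sum_jb^{J-j}N_j\le CN_J\le Cb^{d(J-1)} .
\]

The whole graph consists of the stages $b_k=2^kb_0$, $k\ge0$, in this order starting from the root, with $b_0$ large. If $\mathcal C_n$ belongs to stage $b_k$ with $k\ge1$, then $n\ge(b_k/2)^{J-1}$. The first $n$ cells then contain at most $Cb_k^{d(J-1)}\le C'n^d$ vertices. So the graph has the required volume growth.

For a compact time interval $I$, let $I^{(j)}$ be $I$ extended by $7\tau_j$ to the left.

\begin{lem}\label{l:hier}
Let $b$ be large, $1\le j\le J$ and $|I|\le20b\tau_j$. There is an event of probability at least $1-Cb^{-2}$, determined by the increments of the noise over $I^{(j)}$, on which the following holds. If on $I^{(j)}$ all cells of $U_j$ have $m_n\ge-e^b$ and the input of $U_j$ equals $1$, then the output of $U_j$ equals $1$ on $I$.
\end{lem}

\begin{proof}
Let $I'$ be $I$ extended by $6\tau_j$ to the left. By \eqref{e:osc}, the noise of the cell of level $j$ satisfies the hypothesis of Lemma \ref{l:cell} on $I'$, except with probability $Cb\tau_jN_j^{-\alpha/2}\le Cb^{-2}$. This settles the case $j=1$.

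Let $j\ge2$ and assume the lemma for $j-1$. Starting from its left end, divide $I'$ into slots of length $\tau_j/h=7b\tau_{j-1}$; the last slot may be shorter. Fix a slot. Apply the induction hypothesis to the $b$ copies of $U_{j-1}$, using for the successive copies the slot extended to the left by $0,\,7\tau_{j-1},\dots,\,7(b-1)\tau_{j-1}$. These intervals have length at most $14b\tau_{j-1}$. Call the slot \emph{good} if all $b$ events occur.

Under the hypotheses of the lemma, the input of the cell of level $j$ equals $1$ on every good slot. A slot is bad with probability at most $C/b$. Whether it is good depends only on the increments of the noise over that slot and the preceding interval of length $\tau_j/h$. So the even slots are independent, and so are the odd ones.

The probability that a given window of $h$ slots contains more than $h/20$ bad ones is therefore at most
\[
2\cdot2^h(C/b)^{h/40}\le e^{-h}
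\]
for large $b$. There are at most $20b+7$ windows, and $(20b+7)e^{-h}\le b^{-2}$. Lemma \ref{l:cell} completes the proof.
\end{proof}

\emph{Two invariant measures.} Extend the noise to all $t\in\R$, and let $O_n(t)=\int_{-\infty}^te^{-(t-s)}d\zeta_n(s)$. Keep only the stages $b_0,\dots,b_k$, and freeze the input of stage $b_k$ at $1$. Iterate the map
\[
m_n\longmapsto O_n(t)+\int_{-\infty}^te^{-(t-s)}\big[\sat(m_n(s))+\tau^{-1}y_{n+1}(s)\big]ds,
\]
starting from $m_n=O_n+2$. The map is monotone, so the iterates decrease. Their limit $m^k$ is a stationary solution, adapted to the noise, with $|m^k_n-O_n|\le2$. Comparing the iterates shows that $m^{k+1}\le m^k$ on the common cells. Hence $m^+=\lim_km^k$ is a stationary adapted solution of the full system \eqref{e:cell}.

Write $\tau_J(b)$ for the largest time constant in stage $b$, and let
\[
I_l=\Big[-7\sum_{l'<l}\tau_J(b_{l'}),\,0\Big],\qquad l\ge0 .
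\]
Then $|I_l|\le7\tau_J(b_l)$, and $I_{l+1}$ is $I_l$ extended to the left by $7\tau_J(b_l)$. We have $\PP(\sup_{[0,1]}|O_n|>u)\le Cu^{-\alpha}$. The number of cells in stage $b_l$ and the length of $I_{l+1}$ are polynomial in $b_l$. So, with probability at least $1-b_l^{-2}$, all cells of this stage satisfy $m_n^k\ge-e^{b_l}$ on $I_{l+1}$.

Now apply Lemma \ref{l:hier} to stage $b_l$ and the interval $I_l$, successively for $l=k,k-1,\dots,0$. For $b_0$ large we obtain
\[
\PP\big(m_1^k(0)\ge\tfrac12\big)\ge1-C\sum_{l\ge0}b_l^{-2}\ge\tfrac34 .
\]
The same bound holds for the decreasing limit $m^+$.

Finally, for $i\in\mathcal C_n$ set
\[
X_i(t)=\int_{-\infty}^te^{-(t-s)}\Big(dW_i(S_s)+\big[\sat(m_n^+(s))+\tau^{-1}\sat(2m^+_{n+1}(s))\big]ds\Big).
\]
The cell averages of $X$ are the $m_n^+$, so $X$ is a stationary adapted solution of \eqref{e:net}. By the Borel--Cantelli lemma, $X(0)$ lies in the state space. Its law $\mu^+$ is therefore invariant, and $\mu^+(m_1\ge1/2)\ge3/4$. Since $F$ is odd and the noise is symmetric, the image $\mu^-$ of $\mu^+$ under $x\mapsto-x$ is also invariant. It satisfies $\mu^-(m_1\le-1/2)\ge3/4$, so $\mu^-\ne\mu^+$. \qed

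\end{document}
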